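\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TBG}{\mathrm{TBG}}
\newcommand{\LBG}{\mathrm{LBG}}
\newcommand{\FFT}{\mathrm{FFT}}
\newcommand{\hone}{\mathrm{h}_1}
\newcommand{\id}{\mathrm{id}}
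\newcommand{\dd}{\mathrm{d}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\eu}{\mathrm{eu}}

\title{Transgression of D-branes in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunk and Waldorf proved that transgression identifies B-fields and D-branes on a manifold with
certain bundles over spaces of loops and paths. Their theorem assumes that the bundle over the loop
space has rank one and that all connections are superficial. We extend the equivalence to all smooth,
reflection-positive, open-closed field theories in two dimensions, with neither assumption. Such a
theory is the same as a finite covering of the target that carries a B-field, D-branes and a locally
constant dilaton. The analytic basis is that, in every dimension, a smooth isotopy-invariant function
on a mapping space is invariant under thin homotopies. We also show that superficiality in the
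original theorem can be replaced by one reparameterization condition, which cannot be omitted.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The topological terms of a two-dimensional sigma model with target manifold $M$ come from a B-field
and from D-branes. The B-field is a bundle gerbe $\cG$ with connection over $M$. A D-brane is a
submanifold $Q_i\subseteq M$ with a $\cG$-twisted vector bundle $\cE_i$ with connection. For a fixed
family $Q=\{Q_i\}_{i\in I}$, these data form the bicategory $\TBG(M,Q)$ of \emph{target space brane
geometry}.

Transgression turns $\cG$ into a line bundle $\cL$ over the loop space $LM$ \cite{Bry}, and it turns
two branes into a vector bundle $\cR_{ij}$ over the space of paths from $Q_i$ to $Q_j$ \cite{GR}.
Waldorf characterized the line bundles that arise \cite{Wal}. Bunk and Waldorf did the same in the
presence of branes. They introduced the groupoid $\LBG(M,Q)$ of \emph{loop space brane geometry} and
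proved \cite[Theorem 1]{BW1} that transgression is an equivalence
\begin{equation}\label{eq:BW}
\mathscr{T}\colon \hone\TBG(M,Q)\longrightarrow \LBG(M,Q).
\end{equation}
Two hypotheses are built into the right-hand side: $\cL$ has rank one, and all connections are
\emph{superficial}, a condition on parallel transport along homotopies of small rank. In this article
we determine what happens without them.

In higher rank, the natural replacement for the finite list of operations in $\LBG(M,Q)$ is one
operation for every worldsheet, that is, a functorial field theory. We write $\FFT(M,Q)$ for the
groupoid of smooth, reflection-positive, open-closed field theories (Definition~\ref{def:fft}). Its
objects are hermitian vector bundles $\cL$ and $\cR_{ij}$ of any finite rank, together with amplitudes
that are smooth, diffeomorphism invariant, and compatible with gluing and reflection. No connection is
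given and no homotopy invariance is required. The full subgroupoid $\FFT^{\times}(M,Q)$ consists of
the theories in which $\cL$ is a line bundle, constant spheres have amplitude one, and each $\cR_{ij}$
has constant positive rank.

Bunke, Turner and Willerton classified closed theories of rank one by gerbes, assuming thin invariance
\cite{BTW}; see also \cite{Pic}. An extension to D-branes was announced in \cite{BW1}. The sequel
\cite{BW2} constructs a functor from $\hone\TBG(M,Q)$ to invertible, superficial, reflection-positive
theories. It shows that this functor is an equivalence when $M$ is a point, and leaves the case of a
general target space to future work.

On the target space side we introduce a groupoid $\hone\TBG^{\mathrm{cov}}(M,Q)$. An object is a finite
covering $X\to M$ with a locally constant function $\delta\colon X\to\R_{>0}$, a gerbe with connection
over $X$, and twisted vector bundles with connection over the preimages of the $Q_i$. Our main result
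is the following.

\begin{maintheorem}\label{th:1}
Let $(M,Q)$ be a target space.
\begin{enumerate}[(a)]
\item Transgression, followed by summation over lifts to the covering, is an equivalence
\[
\mathscr{Z}\colon \hone\TBG^{\mathrm{cov}}(M,Q)\longrightarrow\FFT(M,Q).
\]
\item The functor \eqref{eq:BW} is the composite of two equivalences
\[
\hone\TBG(M,Q)\xrightarrow{\ \mathscr{Z}\ }\FFT^{\times}(M,Q)\xrightarrow{\ \mathscr{B}\ }\LBG(M,Q),
\]
of which the first is the restriction of (a) to $X=M$, $\delta=1$ and branes of constant positive rank.
\end{enumerate}
\end{maintheorem}

Thus \eqref{eq:BW} describes the one-sheeted part of a larger equivalence. Our proof uses
\eqref{eq:BW} and does not reprove it. Part (b) is the classification asked for in \cite{BW2}, for the
model of field theories that we use, and with superficiality removed from the hypotheses. Part (a) also
removes invertibility. The rank of $\cL$ at a loop turns out to be the number of its closed lifts to
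$X$. For example, the connected double cover of $M=S^1$ gives a theory in which $\cL$ has rank two over
loops of even degree and rank zero over the others.

The form of the answer is known in the discrete setting. Turaev classified semisimple homotopy field
theories with aspherical target \cite{Tur}. Moore and Segal described semisimple equivariant theories
and their D-branes in terms of a finite set with a dilaton and a B-field \cite[Theorems A and B]{MS}.
Theorem~\ref{th:1} is the smooth counterpart of these results, in which curvature is allowed.

What makes the smooth case accessible is the following result, in which no gluing law is assumed.

\begin{maintheorem}\label{th:2}
Let $S$ be a closed manifold of dimension $d\geq1$. A smooth function on $C^\infty(S,M)$ that is
invariant under isotopies of $S$ is constant along every homotopy $[0,1]\times S\to M$ of rank at most
$d$.
\end{maintheorem}

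We prove a version with boundary and D-branes as Theorem~\ref{th:thin}. It makes thin homotopy
invariance of amplitudes automatic, without invertibility or positivity. For functions of paths that
are compatible with concatenation, this phenomenon is known from Freed \cite[Appendix B]{Fre},
Berwick-Evans and Pavlov \cite{BP}, and Ludewig and Stoffel \cite{LS}. We borrow the idea of rescaling
small pieces from this circle of results, and replace the concatenation law by a mollification argument.

The same method strengthens \eqref{eq:BW} itself. We call a connection on a line bundle over $LM$
\emph{basic} if every loop $\Gamma$ in $LM$ has the same holonomy as $s\mapsto\Gamma(s)\circ\psi_s$,
for every loop $\psi$ in $\mathrm{Diff}^+(S^1)$.

\begin{maintheorem}\label{th:3}
\begin{enumerate}[(a)]
\item The equivalence \eqref{eq:BW} remains true if, in the definition of $\LBG(M,Q)$, the connection on
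$\cL$ is only required to be basic and the connections on the $\cR_{ij}$ are not required to be
superficial. Superficiality of all these connections then follows.
\item If $\dim M\geq2$, the requirement that the connection on $\cL$ be basic cannot be omitted.
\end{enumerate}
\end{maintheorem}

We point out the limits of these results. Theorem~\ref{th:1} needs positivity: already over a point, a
non-semisimple commutative Frobenius algebra gives a theory that does not come from a covering. Our
theories are not extended to points, so they differ from those of \cite{GP,KP}. Finally, we
parameterize all strings by $S^1$ or $[0,1]$ and express reflection positivity through adjoints,
whereas \cite{BW2} uses presheaves of bordism categories with reflection structures. We do not carry
out a formal comparison of the two models.

The article is organized as follows. Section~\ref{sec:geom} contains the definitions. In
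Section~\ref{sec:thin} we prove Theorem~\ref{th:2} and apply it to amplitudes. In
Section~\ref{sec:cov} we extract the covering from a field theory, and in Section~\ref{sec:equiv} we
prove Theorem~\ref{th:1}. Section~\ref{sec:sf} contains the proof of Theorem~\ref{th:3}. An appendix
treats maps of rank one.

\section{Brane geometries and field theories}\label{sec:geom}

A \emph{target space} is a connected manifold $M$ with a family $Q=\{Q_i\}_{i\in I}$ of non-empty
embedded submanifolds. We let $P_{ij}$ be the space of paths from $Q_i$ to $Q_j$ with sitting instants.
The spaces $LM$ and $P_{ij}$, and vector bundles and connections over them, are diffeological, as in
\cite[Appendix A.1]{BW1}. We write $\cp_x$ for a constant path or loop, $\overline{\gamma}$ for the
reverse of $\gamma$, and $\gamma_1\cup\gamma_2$ for the loop $\overline{\gamma_2}\star\gamma_1$. Inner
products are antilinear in the first argument. The \emph{rank} of a family of loops or paths is the
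maximal rank of the differential of the adjoint map to $M$.

\subsection{Target space brane geometry}

An object of $\TBG(M,Q)$ consists of a hermitian line bundle gerbe $\cG$ with connection and hermitian
$\cG|_{Q_i}$-twisted vector bundles $\cE_i$ with connection, of constant positive rank. A 1-morphism is
a 1-isomorphism $\mathcal{A}\colon\cG\to\cG'$ with 2-isomorphisms
$\cE_i\Rightarrow\cE_i'\circ\mathcal{A}|_{Q_i}$. The groupoid $\hone\TBG(M,Q)$ is obtained by
identifying 2-isomorphic 1-morphisms \cite[Section 2.1]{BW1}. A trivialization
$\cT\colon\cG\to\cI_\rho$, where $\rho$ is a 2-form, turns $\cE_i$ into an ordinary hermitian vector
bundle $\Delta(\cE_i,\cT)$ with connection.

\begin{definition}
An object $(X,\delta,\cG,\cE)$ of $\hone\TBG^{\mathrm{cov}}(M,Q)$ consists of a finite covering
$p\colon X\to M$, possibly disconnected or empty, a locally constant function
$\delta\colon X\to\R_{>0}$, a gerbe $\cG$ with connection over $X$, and twisted vector bundles $\cE_i$
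with connection over $p^{-1}(Q_i)$. The rank of $\cE_i$ is locally constant and may be zero. A morphism
is an isomorphism $g\colon X\to X'$ of coverings with $\delta'\circ g=\delta$, together with a
2-isomorphism class of 1-morphisms $(\cG,\cE)\to g^*(\cG',\cE')$.
\end{definition}

\subsection{Loop space brane geometry}\label{sec:lbg}

We recall \cite[Section 2.2]{BW1}. An object of $\LBG(M,Q)$ has a hermitian line bundle $\cL$ over $LM$
and hermitian vector bundles $\cR_{ij}$ over $P_{ij}$, all with unitary connections. The connections
are \emph{superficial}, which means the following.
\begin{enumerate}[(S1)]
\item A loop in $LM$ of rank at most one has trivial holonomy in $\cL$.
\item The holonomy of $\cL$ is invariant under homotopies of loops in $LM$ of rank at most two.
\item Parallel transport in $\cR_{ij}$ along a path of rank at most one, in which the end points in $M$
stay fixed, depends only on its initial and final path.
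\item If $h\colon[0,1]^2\to P_{ij}$ has rank at most two and the end points of $h(r,s)$ do not depend on
$r$, then $\cR_{ij}$ has trivial holonomy around the boundary of the square.
\end{enumerate}
Parallel transport along the paths of rank at most one in (S1) and (S3) is denoted by $d$. Further,
there are smooth, connection-preserving operations
\begin{align*}
\lambda&\colon \cL_{\gamma_1\cup\gamma_2}\otimes\cL_{\gamma_2\cup\gamma_3}\to\cL_{\gamma_1\cup\gamma_3},&
\phi&\colon \cL_{\gamma_1\cup\gamma_2}\otimes\cR_{ij}|_{\gamma_2}\to\cR_{ij}|_{\gamma_1},\\
\chi&\colon \cR_{jk}|_{\gamma'}\otimes\cR_{ij}|_{\gamma}\to\cR_{ik}|_{\gamma'\star\gamma},&
\alpha&\colon \cR_{ij}|_{\gamma}\to\cR_{ji}|_{\overline\gamma},
\end{align*}
and parallel sections $\epsilon_i(x)\in\cR_{ii}|_{\cp_x}$. The maps $\lambda$ and $\phi$ are unitary,
and $\alpha$ is antiunitary. The fusion product $\lambda$ is associative, and it is symmetrizing:
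transport along the rotation by $\pi$ exchanges its two arguments. It has a neutral element
$\nu\in\cL_{\gamma\cup\gamma}$, and an antilinear map $\tilde\lambda$ is defined by
$\lambda(\ell\otimes\ell')=\langle\tilde\lambda\ell,\ell'\rangle\nu$. With the necessary isomorphisms
$d$ suppressed, the axioms are:
\begin{enumerate}[({LBG}1),leftmargin=5em,itemsep=0pt]
\item $\phi(\lambda(\ell\otimes\ell')\otimes v)=\phi(\ell\otimes\phi(\ell'\otimes v))$.
\item $\chi$ is associative.
\item $\chi(\phi(\ell'\otimes w)\otimes\phi(\ell\otimes v))=\phi(\lambda(\ell'\otimes\ell)\otimes\chi(w\otimes v))$.
\item The $\epsilon_i$ are left and right units for $\chi$.
\item $\langle\chi(\alpha w\otimes v),\epsilon_i\rangle=\langle v,w\rangle=\langle\epsilon_j,\chi(w\otimes\alpha v)\rangle$.
\item $\alpha\epsilon_i=\epsilon_i$.
\item $\alpha^2=\id$.
\item $\alpha\chi(w\otimes v)=\chi(\alpha v\otimes\alpha w)$.
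\item $\alpha\phi(\ell\otimes v)=\phi(\tilde\lambda\ell\otimes\alpha v)$.
\item $\sum_k\chi(\chi(v_k\otimes v)\otimes\alpha v_k)=\langle\epsilon_i,v\rangle\epsilon_j$, for
$v\in\cR_{ii}|_{\cp_x}$ and an orthonormal basis $(v_k)$ of $\cR_{ij}|_\gamma$, where $\gamma(0)=x$.
\end{enumerate}
Morphisms are unitary bundle isomorphisms that preserve the connections and the operations. We use the
following result, which is \cite[Theorem 1]{BW1} for $I\neq\emptyset$ and \cite[Theorem A]{Wal} for
$I=\emptyset$.

\begin{theorem}\label{th:BW}
Transgression $\mathscr{T}\colon\hone\TBG(M,Q)\to\LBG(M,Q)$ is an equivalence.
\end{theorem}

\subsection{Smooth field theories}

A \emph{string} is a loop in $M$, or a path in some $P_{ij}$ together with its labels $i,j$. For a
finite sequence $y$ of strings, let $|y|$ be the disjoint union of their domains. A \emph{worldsheet}
$W=(\Sigma,\sigma)\colon y\to y'$ consists of the following.
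\begin{enumerate}[(a)]
\item A compact oriented surface $\Sigma$ with corners, with disjoint orientation-preserving collars
$[0,\varepsilon)\times|y|\to\Sigma$ and $(1-\varepsilon,1]\times|y'|\to\Sigma$. The images of
$\{0\}\times|y|$ and $\{1\}\times|y'|$ form the \emph{string boundary}, and the corners are the end
points of the open strings. The remaining boundary is the \emph{brane boundary}. Each of its arcs and
circles has a label in $I$, which agrees with the labels at its end points.
\item A smooth map $\sigma\colon\Sigma\to M$ that sends each brane component with label $i$ to $Q_i$,
and that near the string boundary is the collar projection followed by $y$ or $y'$.
\end{enumerate}
An isomorphism of worldsheets is a diffeomorphism that preserves the orientations, the labels, the
germs of the collars and the maps to $M$. The \emph{reflection} $W^\dagger\colon y'\to y$ is obtained
by reversing the orientation and exchanging the two collars.

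\begin{definition}\label{def:fft}
A \emph{field theory} $Z$ on $(M,Q)$ consists of hermitian vector bundles $\cL$ over $LM$ and
$\cR_{ij}$ over $P_{ij}$, and of linear maps $Z(W)\colon\cH_y\to\cH_{y'}$ for all worldsheets
$W\colon y\to y'$. The ranks are finite and locally constant, and may be zero. Here $\cH_y$ is the
tensor product of the fibers over the strings in $y$. The axioms are:
\begin{enumerate}[(F1)]
\item Isomorphic worldsheets have the same amplitude.
\item Gluing corresponds to composition and disjoint union to the tensor product. The constant cylinder
$[0,1]\times|y|$ gives the identity, and permutations of strings give permutations of tensor factors.
\item If $U\times\Sigma\to M$ is smooth and is a worldsheet for each $u\in U$, then the amplitudes form
a smooth bundle morphism over $U$.
\item $Z(W^\dagger)=Z(W)^*$.
\end{enumerate}
A morphism in $\FFT(M,Q)$ is a family of unitary bundle isomorphisms that intertwines all amplitudes.
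\end{definition}

Axiom (F4) is the form that reflection positivity \cite{FH} takes here. The definition also makes sense
for a disconnected manifold, where a theory is just a family of theories on the components.

\section{Thin homotopy invariance}\label{sec:thin}

\subsection{Invariant functions on mapping spaces}

Let $S$ be a manifold of dimension $d\geq1$, possibly non-compact and with boundary, whose boundary
components have labels in $I$. Consider smooth maps $S\to M$ that send the components with label $i$ to
$Q_i$. Let $\cM$ be the set of those that agree with a fixed one outside some compact set. A
\emph{family} in $\cM$ is a smooth map $U\times S\to M$ that lies in $\cM$ for each parameter and does
not depend on the parameter outside a compact subset of $S$. A function $f\colon\cM\to\C$ is
\emph{smooth} if it is smooth on every family. It is \emph{invariant} if $f(\sigma\circ\psi)=f(\sigma)$
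whenever $\psi$ is joined to the identity by a compactly supported isotopy. A family
$h\colon[0,1]\times S\to M$ is \emph{thin} if it has rank at most $d$ and its restriction to
$[0,1]\times\partial S$ has rank at most $d-1$. The following statement contains Theorem~\ref{th:2}.

\begin{theorem}\label{th:thin}
A smooth invariant function $f\colon\cM\to\C$ is constant along every thin family.
\end{theorem}

\begin{proof}
Fix $\ell\in C_c^\infty(\R)$ with $\ell(t)=t$ on $[-1,1]$ and $\ell'\leq1$. Let $h$ be a thin family
that is independent of $s$ outside the compact set $K$.

\emph{Step 1: reduction to a chart.} In a collar $\partial S\times[0,\infty)$ consider the maps
$(y,t)\mapsto(y,t-r\zeta(y)\ell(t))$, where $\zeta\colon\partial S\to[0,1]$ has compact support and
equals one near $K\cap\partial S$. For $0\leq r<1$ they form an isotopy. By continuity, $f$ is also
invariant under the map with $r=1$. Composing $h$ with this map, we may assume that $h$ is independent
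of $t\in[0,1)$ over a neighborhood of $K\cap\partial S$.

Fix $s\in(0,1)$, and put $\sigma=h_s$ and $V=\partial_sh_s$. We cover $K$ by charts
$B\cong\R^k\times J$ of two kinds. In the interior, $k=d$, $J$ is a point, and $\sigma(B)$ lies in a
chart $\R^n$ of $M$. At the boundary, $k=d-1$, $J=[0,1)$, the map $h$ is independent of the coordinate
in $J$, and $\sigma(B)$ lies in a chart $\R^n$ of $Q_i$. In both cases $\sigma$ and $V$ are functions
$\R^k\to\R^n$, and
\begin{equation}\label{eq:rank}
\mathrm{rk}(\dd\sigma,V)\leq k\quad\text{at every point.}
\end{equation}
For compactly supported $Y\colon B\to\R^n$ put $\dd f_\sigma(Y)=\partial_r|_0f(\sigma+rY)$. This is
linear in $Y$ and smooth in families of pairs $(\sigma,Y)$. It is also the derivative of $f$ along any
family $\sigma_r$ supported in $B$ with velocity $Y$. To see this, write $\sigma_r=\sigma+rY+r^2R_r$
and apply the chain rule to $f(\sigma+rY+r'R_r)$.

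Choose a finite partition of unity $(\rho_a)$ near $K$ by functions of the form $v(y)\kappa(t)$, each
with compact support in one of the charts. Differentiating $f$ on the family
$x\mapsto h(s+\sum_as_a\rho_a(x),x)$ gives $\partial_sf(h_s)=\sum_a\dd f_\sigma(\rho_aV)$. So it suffices
to show, for one chart and one $\kappa\in C_c^\infty(J)$, that
\[
T(v):=\dd f_\sigma(v\kappa V),\qquad v\in C_c^\infty(\R^k),
\]
vanishes. The linear functional $T$ is smooth along smooth curves. It is therefore bounded
\cite[Corollary 2.11]{KM}, and so it is a distribution.

\emph{Step 2: consequences of invariance.} Let $\xi$ be a compactly supported vector field on $B$
tangent to $\R^k$, and let $\psi$ be the end of a compactly supported isotopy of $B$. For every
$\sigma\in\cM$ that sends $B$ into the chart, we have:
\begin{enumerate}[(i)]
\item $\dd f_\sigma(\dd\sigma(\xi))=0$.
\item $\dd f_{\sigma\circ\psi}(Y\circ\psi)=\dd f_\sigma(Y)$.
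\item If $\partial_1\sigma=0$ near the support of $Y$, then $\dd f_\sigma(Y)=0$.
\end{enumerate}
The first two are immediate. For (iii) we may assume that $Y=we$ with a function $w$ and $e\in\R^n$.
The flow of $w\partial_1$ fixes $\sigma$. Differentiating (ii) along this flow gives
$\dd f_\sigma(w\partial_1Y')=0$ for all $Y'$. Now take $Y'=y_1e$ near the support of $w$.

\emph{Step 3: $T$ is a smooth function.} For $x$ in a bounded open subset of $\R^k$ and
$\varepsilon\in\R^k$, there is a smooth family of maps $\psi_{x,\varepsilon}\colon B\to B$ with the
following properties. They are the identity outside a compact set. They are isotopic to the identity,
with compact support, when $\varepsilon\in(0,1]^k$. For $y\in[-1,1]^k$ and $t$ near
$\mathrm{supp}\,\kappa$ they satisfy
\[
\psi_{x,\varepsilon}(y,t)=(x_1+\varepsilon_1y_1,\dots,x_k+\varepsilon_ky_k,t).
\]
Indeed, compose the $k$ maps that replace $y_j$ by $y_j-(1-\varepsilon_j)\zeta_j\ell(y_j)$, where
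$\zeta_j$ is a cutoff function of the other variables. Then apply the time-one flow of a cutoff of the
constant vector field $x$.

Fix $u\in C_c^\infty((-1,1)^k)$ with integral one, and consider the smooth function
\[
g(x,\varepsilon):=\dd f_{\sigma\circ\psi_{x,\varepsilon}}\big(u\kappa\cdot V\circ\psi_{x,\varepsilon}\big).
\]
By (iii), applied to the $j$th coordinate, it vanishes when $\varepsilon_j=0$. Hence
$g=\varepsilon_1\cdots\varepsilon_k\,\eta(x,\varepsilon)$ with $\eta$ smooth. For
$\varepsilon\in(0,1]^k$, property (ii) gives
\[
\eta(x,\varepsilon)=T\Big(y\mapsto\frac{1}{\varepsilon_1\cdots\varepsilon_k}\,
u\Big(\frac{y_1-x_1}{\varepsilon_1},\dots,\frac{y_k-x_k}{\varepsilon_k}\Big)\Big).
\]
The right-hand side is a mollification of $T$, so it converges to $T$ as $\varepsilon\to0$. The
left-hand side converges locally uniformly to $\eta(x,0)$. Thus $T$ is the smooth function
$\eta(\cdot,0)$.

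\emph{Step 4: $T$ vanishes.} The rank of $\dd\sigma$ is locally constant on a dense open subset of
$\R^k$. Where it is $k$, condition \eqref{eq:rank} gives $V=\dd\sigma(\xi)$ for a smooth vector field
$\xi$, and $T$ vanishes by (i). Where it is constant and less than $k$, there are local coordinates
with $\partial_1\sigma=0$, and $T$ vanishes by (iii). Being continuous, $T$ vanishes everywhere.
\end{proof}

\subsection{Parallel transport of amplitudes}

Let $Z$ be a field theory. A \emph{worldsheet without collars} is defined like a worldsheet, except
that only the parameterization of the string boundary is given, and $\sigma$ is only required to
restrict to $y$ and $y'$ there. A smooth family $h\colon[0,1]\times\Sigma\to M$ of these is \emph{thin}
if it has rank at most two, and rank at most one over the brane boundary. The strings may move. For
example, $\sigma\circ r_s$ is thin whenever the maps $r_s\colon\Sigma\to\Sigma$ preserve each brane
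component.

\begin{lemma}\label{lem:loose}
The amplitudes extend to worldsheets without collars. The extension satisfies (F1), (F3) and (F4), and
it is constant along thin families with fixed strings. If a worldsheet is cut along strings into
$W_2\circ W_1$, then its amplitude is $Z(W_2)Z(W_1)$.
\end{lemma}

\begin{proof}
Choose collars. Let $c\colon\Sigma\to\Sigma$ move points along the collar lines, retract a smaller
collar onto the string boundary, and be the identity outside the collars. Put
$Z(\Sigma,\sigma):=Z(\Sigma,\sigma\circ c)$. Theorem~\ref{th:thin} applies to the matrix entries of the
amplitudes, with $S$ the complement of the string boundary. It shows that the extension is constant
along thin families with fixed strings. By linear interpolation in the collar coordinate, it also
shows that the extension does not depend on $c$ and agrees with $Z$ on worldsheets with collars.

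Any two collars are related by an isotopy that fixes the string boundary, so the collars do not matter.
Properties (F1), (F3) and (F4) follow. For the last claim, compose $\sigma$ with a map that collapses a
neighborhood of the cut, and use (F2).
\end{proof}

From now on we allow worldsheets without collars. To glue two of them we first collapse collars, which
does not increase the rank. For a path $\Gamma$ in $LM$ or $P_{ij}$, let $pt_\Gamma$ be the amplitude of
the adjoint cylinder or strip.

\begin{proposition}\label{prop:par}
The maps $pt_\Gamma$ define unitary connections on $\cL$ and $\cR_{ij}$. If $h$ is a thin family of
worldsheets whose incoming and outgoing strings trace out the paths $\Gamma$ and $\Gamma'$, then
\[
Z(h_1)\circ pt_\Gamma=pt_{\Gamma'}\circ Z(h_0).
\]
\end{proposition}

\begin{proof}
A thin homotopy of paths in $LM$ or $P_{ij}$ has rank at most one after evaluation at any point of the
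string. It is therefore a thin family of cylinders or strips, and it does not change $pt_\Gamma$. The
maps $pt_\Gamma$ are compatible with concatenation by (F2) and smooth by (F3). Hence they form a
connection; see \cite{SW} and \cite[Appendix A.1]{BW1}. It is unitary because
$pt_\Gamma^*=pt_{\overline\Gamma}=pt_\Gamma^{-1}$.

For the second claim, attach cylinders $[0,1]\times|y|$ and $[0,1]\times|y'|$ to $\Sigma$, and call the
result $\Sigma^+$. Let $b\colon[0,1]\to[0,1]$ go from $0$ to $1$ with sitting instants, and let $c$ be
as in the previous proof. Define $k_s\colon\Sigma^+\to[0,1]\times\Sigma$ on the three pieces by
\[
(t,z)\mapsto(sb(t),z),\qquad x\mapsto(s,c(x)),\qquad(t,z)\mapsto(s+(1-s)b(t),z).
\]
Then $h\circ k_s$ is a thin family with fixed strings. Its amplitudes at $s=1$ and $s=0$ are the two
sides of the asserted equation.
\end{proof}

\subsection{Duality}

For a string $y$, the constant cylinder can be regarded as a worldsheet from $(\overline{y},y)$ to the
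empty sequence. Let $\beta\colon\cH_{\overline y}\otimes\cH_y\to\C$ be its amplitude. The \emph{mirror
image} $W^r\colon\overline{y}\to\overline{y'}$ of a worldsheet $W\colon y\to y'$ is obtained by
reversing the orientation of the surface and the parameterizations of all strings.

\begin{lemma}\label{lem:dual}
The equation $\beta(\alpha v\otimes w)=\langle v,w\rangle$ defines smooth, connection-preserving,
antiunitary maps $\alpha\colon\cH_y\to\cH_{\overline y}$. They satisfy
\[
\alpha^2=\id,\qquad \beta^*(1)=\sum\nolimits_k\alpha v_k\otimes v_k,\qquad \alpha Z(W)=Z(W^r)\alpha,
\]
where $(v_k)$ is an orthonormal basis of $\cH_y$.
\end{lemma}

\begin{proof}
The two zig-zag composites of $\beta$ and $\beta^*$ are amplitudes of constant cylinders. So the matrix
of $\beta$ in orthonormal bases is unitary. Hence $\alpha$ is well defined and antiunitary, and
$\beta^*(1)$ is as stated. It is smooth by (F3) and preserves the connections by
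Proposition~\ref{prop:par}.

The pairings for $y$ and $\overline y$ come from the same worldsheet. Thus
$\beta(v\otimes\alpha w)=\langle w,v\rangle=\langle\alpha v,\alpha w\rangle$, which gives $\alpha^2=\id$.
Finally, $\beta(Z(W^r)\otimes\id)=\beta(\id\otimes Z(W^\dagger))$, since both sides are the amplitude of
$W^\dagger$ with all strings declared incoming. Evaluating on $\alpha v\otimes w$ gives the last
identity.
\end{proof}

Composition with $\beta$ or $\beta^*$ turns outgoing strings into incoming ones and conversely. We call
this \emph{bending}.

\section{The covering of a field theory}\label{sec:cov}

We decompose a field theory by means of idempotents, as is done in the discrete setting in
\cite{DJ,Tur,MS}.

\subsection{The bundle of closed string algebras}

Let $A_x$ be the fiber of $\cL$ over the constant loop at $x$. The worldsheets without brane boundary
that are mapped to $x$ form an ordinary topological field theory. So $A_x$ is a commutative Frobenius
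algebra, with a trace $\theta$ such that $\beta(a\otimes b)=\theta(ab)$. By Lemma~\ref{lem:dual},
$\alpha$ is multiplicative on $A_x$, and
\[
\langle ab,c\rangle=\theta(\alpha(a)\alpha(b)c)=\langle b,\alpha(a)c\rangle.
\]
Hence $A_x$ is a commutative $*$-algebra of operators on the Hilbert space $A_x$. It has a basis of
minimal idempotents $e$, and these satisfy $\alpha e=e$ and $\theta(e)=\|e\|^2>0$.

A family of constant maps along a path in $M$ is thin. By Proposition~\ref{prop:par}, parallel transport
in $A$ preserves the product and the trace. The minimal idempotents therefore form a finite covering
$p\colon X\to M$. Parallel transport of idempotents is path lifting, and $\theta$ is locally constant on
$X$. We call $Z$ \emph{simple} if $A$ has rank one.

\subsection{Insertions}

Let $D\subset\R^2$ be the closed unit disc. Fix a smooth map $\pi\colon\R^2\to\R^2$ that sends $D$ to $0$
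and is the identity outside $2D$. Let $W=(\Sigma,\sigma)$ be a worldsheet, $q$ an interior point, and
$a\in A_{\sigma(q)}$. An orientation-preserving embedding $j\colon\R^2\to\mathrm{int}\,\Sigma$ with
$j(0)=q$ transfers $\pi$ to a map $\pi_j\colon\Sigma\to\Sigma$. The worldsheet
$(\Sigma\setminus j(\mathrm{int}\,D),\sigma\circ\pi_j)$ has an additional incoming constant loop.
Evaluating on $a$ gives the amplitude $Z(W;q,a)$ with an \emph{insertion}. Several insertions are
defined using disjoint embeddings.

\begin{lemma}\label{lem:ins}
Amplitudes with insertions do not depend on the embeddings, and have the following properties.
\begin{enumerate}[(a)]
\item They do not change along a thin family with fixed strings, or when the insertion points are
moved, provided that the inserted elements are parallel transported.
\item Inserting $1$ has no effect. Two insertions in a disc on which $\sigma$ is constant can be replaced
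by their product.
\item $Z(W;q,a)^*=Z(W^\dagger;q,\alpha a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_s$ is thin, then so is $h_s\circ\pi_j$, and Proposition~\ref{prop:par} gives the first part of (a).
A path $j_s$ of embeddings is induced on $2D$ by an isotopy $\psi_s$ supported in the interior of
$\Sigma$. The worldsheet formed with $\sigma$ and $j_s$ is isomorphic to the one formed with
$\sigma\circ\psi_s$ and $j_0$. This proves the second part of (a). It also proves independence of $j$,
since any two embeddings with center $q$ are isotopic with fixed center.

For (b), glue in a constant disc, or cut along the boundary of the given disc. For (c), bend the
additional string.
\end{proof}

Suppose that minimal idempotents $e,e'$ are inserted at $q,q'$, and choose a path from $q'$ to $q$. By
(a) we may assume that $\sigma$ is constant near $q$. We move $e'$ along the path and multiply. If the
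lift of the path that starts at $e'$ ends at $e$, then the insertion $e'$ can be dropped. Otherwise the
amplitude is zero. Since $e=e\cdot e$, the same applies to a single insertion and a loop based at $q$.

Consequently, \emph{an amplitude with insertions of minimal idempotents vanishes unless they are the
values of a lift $\tilde\sigma\colon\Sigma\to X$ of $\sigma$. If every component of $\Sigma$ contains an
insertion, then the amplitude depends only on this lift.} We denote it by $\tilde Z(\Sigma,\tilde\sigma)$.
Inserting $1=\sum e$ in each component gives
\begin{equation}\label{eq:sum}
Z(\Sigma,\sigma)=\sum_{\tilde\sigma}\tilde Z(\Sigma,\tilde\sigma).
\end{equation}

\subsection{Summation over lifts}

Conversely, let $p\colon X\to M$ be any finite covering, and let $\tilde Z$ be a field theory on $X$
with branes $p^{-1}(Q_i)$. For a string $y$ in $M$ put $\cH_y=\bigoplus_{\tilde y}\tilde\cH_{\tilde y}$,
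summed over the strings $\tilde y$ that lift $y$, and define amplitudes by \eqref{eq:sum}. Lifts extend
uniquely to small families. A lift on a glued surface is a pair of lifts that agree along the cut.
Hence this defines a field theory $p_!\tilde Z$ on $(M,Q)$.

\begin{proposition}\label{prop:cov}
The functor $(X,\tilde Z)\mapsto p_!\tilde Z$ is an equivalence from the groupoid of finite coverings
with a simple field theory to $\FFT(M,Q)$.
\end{proposition}

\begin{proof}
Let $Z$ be a field theory, with $X$ and $\tilde Z$ as constructed above. The composite of
$\tilde Z(\Sigma_1,\tilde\sigma_1)$ and $\tilde Z(\Sigma_2,\tilde\sigma_2)$ is an amplitude of the glued
worldsheet with insertions. It is thus zero if the lifts disagree along the cut, and it is the amplitude
of the glued lift otherwise. Lemma~\ref{lem:ins}(c) and $\alpha e=e$ show that $\tilde Z$ is compatible
with reflection. Properties (F1) and (F3) are inherited from $Z$.

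In particular, the constant cylinders over the lifts $\tilde y$ of a string $y$ give mutually orthogonal
projections of $\cH_y$. Their sum is the identity, by \eqref{eq:sum}. They depend smoothly on
$\tilde y$, so their images $\tilde\cH_{\tilde y}$ form hermitian vector bundles. On these bundles
$\tilde Z$ is a field theory. It is simple because $\tilde A_e=eA_{p(e)}$, and $Z\cong p_!\tilde Z$.

Now start with a simple theory $\tilde Z$ on a covering $X$. The minimal idempotents of $p_!\tilde Z$ are
the units of the algebras $\tilde A_{\tilde x}$ for $\tilde x\in X$. Inserting one of them at $q$ selects
the lifts with $\tilde\sigma(q)=\tilde x$. So the construction above returns $(X,\tilde Z)$. An
isomorphism $p_!\tilde Z\to p'_!\tilde Z'$ preserves the algebra bundles and all insertions. It is
therefore induced by a unique isomorphism of coverings and a unique isomorphism of simple theories over
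it.
\end{proof}

For a worldsheet, let $\eu(\Sigma)$ be the Euler characteristic minus half the number of open strings.
This number is additive under gluing, invariant under reflection, and zero on cylinders and strips. So
for $\delta>0$ we can multiply all amplitudes of a theory by $\delta^{\eu(\Sigma)}$ and obtain another
theory. In a simple theory on a connected target, the amplitude $\theta(1)$ of a constant sphere is a
positive constant. Such a theory is therefore of the form $\delta^{\eu}Z$, for a unique $\delta>0$ and a
unique simple theory $Z$ with $\theta(1)=1$. We call a simple theory with $\theta(1)=1$
\emph{normalized}.

\section{Equivalence of target space and field theory perspectives}\label{sec:equiv}

\subsection{Transgression}\label{sec:trans}

We recall the field theory $Z_{\cG,\cE}$ of a target space brane geometry; the construction is that of
\cite{BW2}. Its bundles are the transgressed ones of \cite[Section 4]{BW1}, whose sign conventions we
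follow. A trivialization $\cT$ of $\cG$ along a loop determines a unit vector in $\cL$. A trivialization
along a path $\gamma\in P_{ij}$ determines an identification
\[
\cR_{ij}|_\gamma=\mathrm{Hom}\big(\Delta(\cE_i|_{\gamma(0)},\cT|_0),\Delta(\cE_j|_{\gamma(1)},\cT|_1)\big),
\]
and the inner product is $\mathrm{tr}(\varphi^*\varphi')$.

Given a worldsheet, choose a trivialization $\cT\colon\sigma^*\cG\to\cI_\rho$. It trivializes the lines
of the closed strings, and it gives a vector bundle $V=\Delta(\sigma^*\cE_i,\cT)$ with connection over
each brane component with label $i$. Orient the brane boundary so that on a strip the side of the final
end points runs forward. The amplitude is the product of three factors:
\begin{itemize}
\item the number $\exp(\int_\Sigma\rho)\in\mathrm{U}(1)$;
\item the traces of the holonomies of $V$ around the brane circles;
\item the tensor product of the parallel transports of $V$ along the brane arcs, regarded as a map
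$\cH_y\to\cH_{y'}$.
\end{itemize}
Changing $\cT$ by a line bundle with connection changes the first factor by its holonomy around
$\partial\Sigma$. This cancels against the change in the other factors and in the identifications of the
state spaces. So the amplitude is well defined and satisfies (F1).

For (F2), restrict a trivialization on the glued surface to its pieces. Composition then concatenates
the brane arcs and takes the trace on those that close up. For (F3), note that $\cG$ is trivializable
over $U\times\Sigma$ when $U$ is a ball. For (F4), reflection conjugates the first two factors and
inverts the unitary maps in the third. The theory is normalized, and its cylinders and strips give the
connections of \cite{BW1}.

The transgression of a 1-morphism replaces $\cT$ by $\cT\circ\sigma^*\mathcal{A}^{-1}$. This leaves $\rho$
unchanged and identifies the bundles $V$ with their connections, so it intertwines the amplitudes. All of
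this makes sense for branes of locally constant rank, including rank zero. We obtain the functor
\[
\mathscr{Z}(X,\delta,\cG,\cE):=p_!\big(\delta^{\eu}Z_{\cG,\cE}\big).
\]

\subsection{Graph-like worldsheets}

In the next three subsections all theories are normalized. A worldsheet is \emph{graph-like} if $\sigma$
has rank at most one, there are no brane circles, and $\sigma$ is constant on each brane arc. Its
\emph{pattern} consists of its incoming and outgoing strings, together with the pairing of their end
points by the brane arcs.

\begin{lemma}\label{lem:graph}
\begin{enumerate}[(a)]
\item A closed surface with a map of rank at most one has amplitude $1$.
\item $\cL$ is a line bundle.
\item Graph-like worldsheets with the same pattern have the same amplitude.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\theta(ab)=\theta(a)\theta(b)$ on $A_x=\C\cdot1$. So an annulus that is mapped to a point can
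be replaced by two discs without changing the amplitude. This surgery can be performed along any circle
on which $\sigma$ is constant, after collapsing an annulus onto it. A surface with a constant map is
reduced in this way to spheres, and so has amplitude $1$.

In general, Lemma~\ref{lem:app}(a) and surgery reduce the claim to a connected surface with a map of rank
at most one into a coordinate ball. The linear contraction of such a map is a thin family that ends in a
constant map.

(b) For a loop $\tau$, Lemma~\ref{lem:dual} gives $\dim\cL_\tau=\beta\beta^*(1)$. This is the amplitude of
a torus with a map of rank at most one.

(c) By bending, we may assume that the two worldsheets $W_1,W_2$ have only outgoing strings. Their
amplitudes are then vectors, with inner products $Z(W_a^\dagger\circ W_b)$. Each of these four glued
worldsheets has rank at most one. Each has one brane circle for every pair of end points in the pattern,
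and this circle is mapped to a point.

Collapse a collar of each brane circle, and cut off a constant annulus. The annulus contributes a vector
$n_i(x)\cdot1\in A_x$, which depends only on the label $i$ and the point $x$. By (a), the four inner
products are all equal to the same product of numbers $n_i(x)$. Hence $\|Z(W_1)-Z(W_2)\|^2=0$.
\end{proof}

We need a supply of graph-like worldsheets. Suppose that the strings of a pattern are concatenations of
constant paths, of paths $\gamma_1,\dots,\gamma_m$ and of their reverses. Suppose that each $\gamma_k$
occurs twice, with opposite boundary orientations. Suppose also that paired end points have the same
image, the same label and opposite orientations.

Thicken the strings to collars. Along these, change the parameterization so that the paths are separated
from each other, and from the end points, by intervals on which the map is constant. Join the two
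occurrences of $\gamma_k$ by a band that is mapped through $\gamma_k$. Join each pair of end points by a
band with constant map, one side of which becomes the brane arc. The remaining new boundary circles are
mapped to points, and we fill them with discs.

The result is a graph-like worldsheet with the given pattern. Its map depends smoothly on the $\gamma_k$.
It is locally a function of the parameters and one further coordinate, so its one-parameter families are
thin.

\subsection{The loop space brane geometry of a field theory}

We equip $\cL$ and $\cR_{ij}$ with the connections of Proposition~\ref{prop:par}, and take $\alpha$ from
Lemma~\ref{lem:dual}. We define $\lambda,\phi,\chi,\epsilon_i$ as the amplitudes of graph-like
worldsheets whose strings are those listed in Section~\ref{sec:lbg}. The pairings are as follows.
\begin{itemize}
\item For $\phi$, each end point of $\gamma_2$ is paired with the corresponding one of $\gamma_1$.
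\item For $\chi$, the final point of $\gamma$ is paired with the initial point of $\gamma'$. The other two
are paired with the corresponding end points of $\gamma'\star\gamma$.
\item For $\epsilon_i$, the two end points of $\cp_x$ are paired with each other.
\end{itemize}

\begin{proposition}\label{prop:B}
These operations have all the properties listed in Section~\ref{sec:lbg}. They define a functor
$\mathscr{B}\colon\FFT^\times(M,Q)\to\LBG(M,Q)$ with $\mathscr{B}\circ\mathscr{Z}=\mathscr{T}$.
\end{proposition}

\begin{proof}
The operations are smooth by (F3) and preserve the connections by Proposition~\ref{prop:par}. That
proposition also gives (S2) and (S4), since the homotopies in question are thin families of cylinders and
strips. Conditions (S1) and (S3) follow from Lemma~\ref{lem:graph}(c).

The maps $d$ and $\beta$ are amplitudes of graph-like worldsheets, and so are the adjoints of all these
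operations. By Lemma~\ref{lem:graph}(c), two composites of them agree whenever they have the same strings
and the same pairing, and no brane circle is formed. Note that $\lambda$, $d$ and $\phi$ do not change the
pairing. We obtain at once that $\lambda$ and $\phi$ are unitary, that $\lambda$ is associative and
symmetrizing, and that (LBG1)--(LBG4) hold. In the same way, $\nu$ is the amplitude of a graph-like disc,
and
\begin{equation}\label{eq:beta}
\beta=\nu^*\lambda\ \text{ on loops of the form }\gamma_1\cup\gamma_2,\qquad
\beta=\epsilon^*d\chi\ \text{ on paths.}
\end{equation}
The first equation gives $\tilde\lambda=\alpha$. The second, together with the identities
$\beta(\alpha v\otimes w)=\langle v,w\rangle=\beta(w\otimes\alpha v)$, gives (LBG5). Axiom (LBG7) is part
of Lemma~\ref{lem:dual}.

The mirror images of the worldsheets of $\epsilon$, $\chi$ and $\phi$ have the patterns of $\epsilon$, of
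$\chi$ with its arguments exchanged, and of $\phi(d\otimes\id)$, respectively. Hence the identity
$\alpha Z(W)=Z(W^r)\alpha$ gives (LBG6), (LBG8) and (LBG9).

In (LBG10), the sum $\sum_kv_k\otimes\alpha v_k$ is the amplitude of a bent strip, by
Lemma~\ref{lem:dual}. On the left-hand side, one edge of this strip joins the two end points of the
incoming string, and the other edge joins the two end points of the outgoing string. This is the pattern
of the right-hand side $\epsilon_j\epsilon_i^*$.

On morphisms, $\mathscr{B}$ leaves the bundle isomorphisms unchanged. It remains to compute the operations
for $Z_{\cG,\cE}$. The defining worldsheets factor through the graph formed by the paths, and we use a
trivialization that is pulled back from this graph. Then $\rho=0$, and parallel transport along the brane
arcs is trivial. So $\lambda$ sends the product of the restrictions of this trivialization to two of the
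loops to its restriction to the third. Further, $\phi$ is scalar multiplication, $\chi$ is composition,
and $\epsilon_i$ is the identity. Finally, $\beta$ is the trace pairing, so $\alpha$ takes adjoints. These
are the definitions of \cite[Section 4]{BW1}.
\end{proof}

\subsection{Reconstruction of the amplitudes}

\begin{proposition}\label{prop:ff}
The functor $\mathscr{B}$ is full and faithful.
\end{proposition}

\begin{proof}
Faithfulness is clear. Let a morphism $\mathscr{B}(Z)\to\mathscr{B}(Z')$ be given, and call a worldsheet
\emph{good} if this morphism intertwines its two amplitudes. We have to show that all worldsheets are
good.

Goodness is preserved by gluing, disjoint union and reflection. By Proposition~\ref{prop:par}, it is also
preserved along thin families. All cylinders and strips are good, because after a reparameterization they
are paths in $LM$ or $P_{ij}$. The worldsheets of $\lambda,\nu,\phi,\chi$ and $\epsilon$ are good. By
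\eqref{eq:beta} so are the bent cylinders and strips, since every loop can be reparameterized into the
form $\gamma_1\cup\gamma_2$. It therefore does not matter which strings are incoming.

Suppose first that there is no brane boundary. Cut the surface into discs, cylinders and pairs of pants. A
disc contracts to a point, and a pair of pants retracts onto a theta graph. Composing $\sigma$ with these
homotopies gives thin families that end in graph-like worldsheets with the patterns of $\nu$ and
$\lambda$. They are good by Lemma~\ref{lem:graph}(c).

In general, choose a point on each brane component, and use a thin family to make $\sigma$ constant near
these points. On each brane circle, cut off a constant half-disc around the chosen point. Its amplitude is
$\epsilon_i^*$, and now there are no brane circles left. Next, cut off a strip along each open string, so
as to shorten all brane arcs to small neighborhoods of the chosen points. After collapsing the collars of
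the strings, $\sigma$ has rank at most one near every component of $\partial\Sigma$ that contains open
strings.

Cut off an annular neighborhood of each such component. What remains has no brane boundary, and is good.
Each annulus is graph-like. We regard it as having one incoming loop and outgoing paths
$\gamma_1,\dots,\gamma_k$, which are joined cyclically by brane arcs. The loop is a reparameterization of
$\gamma\cup\cp_x$, where $\gamma=\gamma_k\star\dots\star\gamma_1$ and $x=\gamma(0)$. The annulus has the
same pattern as $\ell\mapsto\phi(d\ell\otimes\epsilon_i(x))$ followed by $k-1$ applications of $\chi^*$.
By Lemma~\ref{lem:graph}(c), it is good.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

The composite $\mathscr{B}\circ\mathscr{Z}=\mathscr{T}$ is an equivalence by Theorem~\ref{th:BW}. So
$\mathscr{B}$ is essentially surjective, and it is an equivalence by Proposition~\ref{prop:ff}. Then the
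restriction of $\mathscr{Z}$ is an equivalence too. This proves (b).

For (a), Proposition~\ref{prop:cov} reduces us to simple theories on $X$. We may treat the components of
$X$ separately and remove the factor $\delta^{\eu}$, which is preserved by isomorphisms. It remains to
show that, on a connected target, $(\cG,\cE)\mapsto Z_{\cG,\cE}$ is an equivalence between geometries with
locally constant, possibly zero ranks and normalized theories. Replacing the branes by their connected
components changes neither side, so we may assume that all $Q_i$ are connected.

Let $Z$ be normalized. Then $\cL$ is a line bundle by Lemma~\ref{lem:graph}(b). The rank of $\cR_{ij}$ is
constant: parallel transport moves the end points of a path within the branes, and $\phi$ identifies the
ranks over paths with the same end points.

If $\cR_{ii}=0$, then every worldsheet with a brane component labelled $i$ has amplitude zero, as we see
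by cutting off a constant half-disc. Applied to constant strips, this gives $\cR_{ij}=0$ and $\cR_{ji}=0$
for all $j$. So the label $i$ carries no information and can be deleted. On the target space side, this
corresponds exactly to $\cE_i=0$. The set of such labels is invariant under isomorphisms.

For the remaining labels we have $\epsilon_i\neq0$, and (LBG10) with $v=\epsilon_i$ shows that all
$\cR_{ij}$ have positive rank. Thus, after the deletion, $Z$ lies in $\FFT^\times$, and (b) applies.
\qed

\section{Superficial connections}\label{sec:sf}

In this section we prove Theorem~\ref{th:3}. When (S1)--(S4) are not assumed, we read each $d$ in the
axioms as parallel transport along some path of rank at most one, with fixed end points in the case of
$P_{ij}$.

A superficial connection is basic. Indeed, in the notation of the introduction,
$s\mapsto\Gamma(s)\circ\psi_s$ is homotopic to the concatenation of $\Gamma$ with a loop of rank at most
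one, and the homotopy can be chosen to factor through the torus of $\Gamma$. So part (a) follows from
Theorem~\ref{th:BW} and the next two propositions.

\subsection{The connection over the loop space}

\begin{proposition}\label{prop:basic}
Let $\cL$ be a hermitian line bundle over $LM$ with a basic unitary connection and a
connection-preserving fusion product. Then the connection is superficial.
\end{proposition}

\begin{proof}
As in Step 1 of the proof of Theorem~\ref{th:thin}, the curvature is given by skew bilinear forms
$F_\tau(V,Y)$ on vector fields along loops, and these are smooth in families. Since the connection is
basic, we have
\begin{equation}\label{eq:basic}
F_{\tau\circ\psi}(V\circ\psi,Y\circ\psi)=F_\tau(V,Y),\qquad F_\tau(\xi\dot\tau,Y)=0,
\end{equation}
for $\psi\in\mathrm{Diff}^+(S^1)$ and $\xi\in C^\infty(S^1)$. By continuity, the first equation extends to
weakly monotone maps $\psi$ of degree one.

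\emph{Step 1: locality.} If $V$ is supported in the interior of a proper closed interval $J\subset S^1$,
then $F_\tau(V,Y)$ depends only on $V$ and the restriction of $(\tau,Y)$ to $J$. To see this, consider the
family $\exp_\tau(aV+bY)$. After a weakly monotone reparameterization, it has the form
$\gamma_1(a,b)\cup\gamma_2(b)$, where $\gamma_1$ runs through $J$. Put $\gamma_3(b)=\gamma_1(0,b)$. Fusion
gives
\[
\cL_{\gamma_1\cup\gamma_2}\cong\cL_{\gamma_1\cup\gamma_3}\otimes\cL_{\gamma_3\cup\gamma_2}.
\]
The last factor is flat, since it depends on $b$ only. The other factor involves only $J$.

\emph{Step 2: the curvature.} Let $\tau$ map an interval $J$ into a chart $\R^n$, and put
$z=(\tau,Y)\colon J\to\R^{2n}$. For $e\in\R^n$ consider the distribution $T(v)=F_\tau(ve,Y)$ on the
interior of $J$. Fix an orientation-preserving embedding of $[-2,2]$ into $S^1$, and
$u\in C_c^\infty((-1,1))$ with integral one.

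By Step 1, there is a smooth function $G_e$ on $C^\infty([-2,2],\R^{2n})$ such that
$F_{\tau'}(ue,Y')=G_e(z')$ whenever $(\tau',Y')$ agrees with $z'$ on $[-1,1]$. To define it, extend $z'$
to the circle by a cutoff function. It is linear in $e$. It vanishes on constant maps $z'$: the flow of
$u\partial_y$ then fixes $(\tau',Y')$, and the argument for (iii) in the proof of Theorem~\ref{th:thin}
applies. By \eqref{eq:basic},
\[
T\Big(y\mapsto\frac1\varepsilon\,u\Big(\frac{y-x}{\varepsilon}\Big)\Big)
=\frac1\varepsilon\,G_e\big(y\mapsto z(x+\varepsilon y)\big)
\ \xrightarrow{\ \varepsilon\to0\ }\ \dd G_e|_{z(x)}\big(y\mapsto y\,\dot z(x)\big),
\]
locally uniformly in $x$. The limit is linear in $\dot z(x)$. Hence, for $V$ supported in the interior of
$J$,
\[
F_\tau(V,Y)=\int_J\big(a_z(\dot\tau,V)+b_z(\dot Y,V)\big)\,\dd t,
\]
with bilinear forms $a_z,b_z$ that depend smoothly on the point $z\in\R^{2n}$.

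The second equation in \eqref{eq:basic} says that $a_z(\dot\tau,\dot\tau)+b_z(\dot Y,\dot\tau)=0$ for all
values of $z$, $\dot\tau$ and $\dot Y$. So $b_z=0$ and $a_z$ is skew. Since $F$ is bilinear and skew,
$a_{(\tau,Y)}(\dot\tau,V)$ is also linear in $Y$ and skew in $V,Y$. It is therefore a 3-form evaluated on
$(\dot\tau,V,Y)$.

Applying a partition of unity to $V$, we conclude that $F_\tau(V,Y)=0$ whenever $\dot\tau,V,Y$ are
linearly dependent at every point. So $F$ vanishes on all families of rank at most two. This proves (S2).

\emph{Step 3: loops of rank one.} By (S2) and Lemma~\ref{lem:app}(b), it suffices to prove (S1) for a
torus $(s,t)\mapsto\gamma(ms+nt)$. We pull back along $\gamma$ and so assume that $M=S^1$. By Step 2, the
bundle is then flat.

Let $z_n$ be the holonomy obtained by translating a loop of degree $n$ once around the target. The
holonomy we want is $z_n^m$. Translating three closed paths of degrees $n+n'$, $n'$ and $0$
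simultaneously, and using fusion, we find $z_nz_{n'}=z_{n+n'}$. The translations of the identity loop are
its reparameterizations by rotations. So $z_1=1$, because the connection is basic. Hence $z_n=1$ for all
$n$.
\end{proof}

\subsection{The connections over the path spaces}

\begin{proposition}
In the situation of Proposition~\ref{prop:basic}, let $\cR_{ij}$ be a vector bundle with connection over
$P_{ij}$, with a connection-preserving isomorphism $\phi$ as in Section~\ref{sec:lbg}. Then the connection
on $\cR_{ij}$ is superficial.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a path as in (S3), starting at $\gamma_0$. The isomorphism $\phi$ identifies parallel
transport along $\Gamma$ with parallel transport in $\cL$ along $s\mapsto\Gamma(s)\cup\gamma_0$, tensored
with the identity of $\cR_{ij}|_{\gamma_0}$. This path of loops has rank at most one, so (S1) implies
(S3).

For $h$ as in (S4), $\phi$ identifies $h^*\cR_{ij}$ with the bundle
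$\cL_{h(r,s)\cup h(0,s)}\otimes\cR_{ij}|_{h(0,s)}$ over the square. The first factor is flat by Step 2
above. The second is flat because it depends on $s$ only.
\end{proof}

\subsection{A connection that is not basic}

We prove Theorem~\ref{th:3}(b). Choose a Riemannian metric and a non-zero 2-form $B$ on $M$. On $LM$ and on
all $P_{ij}$ define the 1-form
\[
\omega_\gamma(V):=\sum_{n\geq1}\ \sum_{\substack{0<k<2^n\\ k\text{ odd}}}
8^{-n}\,\big(|\dot\gamma|^2B(\dot\gamma,V)\big)\big(k/2^n\big).
\]
On every plot, the series converges locally uniformly together with all its derivatives. The form $\omega$
changes sign under reversal, and it vanishes on families of rank at most one. It is additive under
concatenation: doubling the speed multiplies each term by $8$ and raises $n$ by one, and the term at $1/2$
vanishes because of the sitting instants.

Let $\cL$ and all $\cR_{ij}$ be trivial line bundles with connection form $\omega$. Let $\lambda$, $\phi$
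and $\chi$ be multiplication, let $\epsilon_i=1$, and let $\alpha$ be complex conjugation. These operations
preserve the connections, and all maps $d$ are identities. So (S1), (S3) and all the algebraic axioms hold.

Now choose a loop $\tau$ and a vector field $V$ along it such that $v=\dot\tau(1/2)$ satisfies
$B(v,V(1/2))\neq0$. In a chart, put
\[
Y_\varepsilon(t)=(t-\tfrac12)\,u\big((t-\tfrac12)/\varepsilon\big)\,v,
\]
where $u$ is a bump function with $u(0)=1$. As $\varepsilon\to0$, the fields $Y_\varepsilon$ tend to zero
uniformly. Their derivatives stay bounded and tend to zero at every point except $1/2$, where they equal
$v$. By dominated convergence,
\[
\dd\omega_\tau(Y_\varepsilon,V)\longrightarrow\tfrac38\,|v|^2B(v,V(1/2))\neq0.
\]
For a basic fusion connection this limit is zero, by Step 2 in the proof of
Proposition~\ref{prop:basic}. So this object is not isomorphic to a transgression. \qed

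\appendix

\section{Maps of rank one}

Maps of rank one are treated in \cite[Appendix C]{BW1} by means of dimension theory. We use
transversality instead.

\begin{lemma}\label{lem:app}
Let $\Sigma$ be a closed surface, and let $\sigma\colon\Sigma\to M$ have rank at most one.
\begin{enumerate}[(a)]
\item There is a homotopy of rank at most two from $\sigma$ to a map $\sigma'$ of rank at most one with
the following property. There are finitely many disjoint circles in $\Sigma$ such that $\sigma'$ is
constant on each of them, and sends the closure of each complementary region into a coordinate ball.
\item If $\Sigma=\R^2/\Z^2$, then there is a homotopy of rank at most two from $\sigma$ to a map
$(s,t)\mapsto\gamma(ms+nt)$, with $\gamma\in LM$ and $m,n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth triangulation of $M$ in which every closed simplex lies in a coordinate ball. Choose finitely
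many compactly supported vector fields $\xi_k$ that span $TM$ along $\sigma(\Sigma)$. Let $g_a$ be the
time-one flow of $\sum_ka_k\xi_k$. By parametric transversality, $\sigma'=g_a\circ\sigma$ is transverse to
all open simplices for almost all small $a$. The homotopy $g_{sa}\circ\sigma$ has rank at most two.

As $\sigma'$ has rank at most one, it misses the simplices of codimension at least two. The preimage of the
simplices of codimension one is a finite union of circles. By transversality and the bound on the rank,
their tangent lines are the kernels of $\dd\sigma'$. So $\sigma'$ is constant on each circle. Each
complementary region is mapped into a single simplex. This proves (a).

For (b), let $U\subseteq M$ be the complement of the skeleton of codimension two. It deformation retracts
onto the dual graph. Thickening this graph gives a surface $N$ without boundary and smooth maps
$a\colon U\to N$ and $b\colon N\to U$ such that $b\circ a$ is smoothly homotopic to the identity. Composed
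with $\sigma'$, this homotopy has rank at most two.

The components of $N$ are aspherical with free fundamental groups. So $a\circ\sigma'$ sends $\Z^2$ to a
cyclic subgroup, and it is homotopic to a map $\gamma_0(ms+nt)$. The composite of this homotopy with $b$
has rank at most two, since it factors through $N$.
\end{proof}

\section*{Table of Notation}
\addcontentsline{toc}{section}{Table of Notation}

\begin{tabular}{ll}
$\TBG$, $\LBG$ & target space and loop space brane geometry\\
$\FFT$, $\FFT^\times$ & field theories, and the subgroupoid defined in the introduction\\
$\cH_y$ & the state space of a sequence $y$ of strings\\
$W^\dagger$, $W^r$ & reflection and mirror image of a worldsheet\\
$A$, $\theta$ & the bundle of closed string algebras and its trace\\
$p_!$ & summation over lifts to a covering $p\colon X\to M$\\
$\eu(\Sigma)$ & Euler characteristic minus half the number of open strings\\
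$d$ & parallel transport along a path of rank at most one
\end{tabular}

\end{document}
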